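\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}

\title[Logarithmic differentials, liftings of curves]
{Logarithmic differentials and liftings of curves with elementary abelian wild inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new obstruction to lifting to characteristic zero a local action of a
group with elementary abelian $p$-Sylow subgroup. It depends on the coefficients of
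the Artin-Schreier equations. When the last conductor is large, it solves the
lifting problem for all these groups, in every rank and every characteristic.
\end{abstract}

\thanks{{\bf keywords:} Automorphisms, Curves, Differentials, Local lifting problem.
{\bf AMS subject classification} 14H37}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let a finite
group act faithfully on a smooth projective curve $X$ over $k$. The action
\emph{lifts} if it is the special fibre of an action on a smooth proper curve over a
discrete valuation ring $R$ which is a finite extension of $W(k)$. In the same way, an
action on $k[[z]]$ lifts if it is the reduction of an action on $R[[z]]$ by
$R$-automorphisms. The two notions are related by the local-global principle:

\begin{lemma}\label{local-global}
The action on $X$ lifts if and only if, for every point $P$, the action of the
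stabilizer of $P$ on $\widehat{\OO}_{X,P}$ lifts.
\end{lemma}
\begin{proof}
See \cite{BM} or \cite[theorem 3.1]{Obus}.
\end{proof}

Cyclic actions always lift \cite{SOS},\cite{GM},\cite{OW},\cite{Pop}. If the
$p$-Sylow subgroup is cyclic, liftability is expected to be decided by the numerical
obstructions of Bertin \cite{Bertin} and Chinburg-Guralnick-Harbater \cite{CGH}.
This is known when that subgroup has order $p$ \cite{BWZ}, and the dihedral case in odd
characteristic is treated in the recent preprints \cite{KR},\cite{Hayashi}.

The numerical obstructions use only the characters that a lift would have.
Karanikolopoulos and Kontogeorgis \cite{KK} computed the integral representation on
relative holomorphic differentials for the Oort-Sekiguchi-Suwa deformation of an
automorphism of order $p$, and suggested that such integral structures should carry
information on liftability. We take up the liftability question in the first case
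where characters are not enough.

\begin{problem}
Decide which actions on $k[[z]]$ lift, for groups whose $p$-Sylow subgroup is
$(\Z/p\Z)^n$.
\end{problem}

For $n=2$, Green and Matignon \cite{GM} proved that the smallest conductor of a
liftable action is divisible by $p$, and they gave liftable examples. Matignon
\cite{Matignon} gave examples for every $n$. Pagot solved the problem for
$(\Z/2\Z)^2$ and $(\Z/2\Z)^3$ \cite{PagotThesis},\cite{Pagot3}, and showed for odd $p$
that the numerical conditions are not sufficient \cite{Pagot}. Yang \cite{Yang} gave a
criterion in terms of the branch loci of lifts of the cyclic subcovers. Lifts with
equidistant branch points are studied in \cite{Turchetti},\cite{MPT}, and
\cite{Turchetti} raises the possibility of a criterion depending only on the
ramification filtration.

We need some notation for our answer. Let $G=V\rtimes C$ act faithfully on $k[[z]]$,
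where $V$ is an $\F_p$-vector space of dimension $n\geq1$ and $C$ is cyclic of order
$m$ prime to $p$. Write $k[[z]]^V=k[[x]]$, with $c(x)=\theta(c)x$ for a faithful
character $\theta$ of $C$. Tensor products are over $\F_p$. The group $C$ acts on $V$
by conjugation and on tensor products diagonally.

An element of $x^{-1}k[x^{-1}]$ is \emph{reduced} if none of its exponents is divisible
by $p$. Each $\chi\in V^*$ is the Artin-Schreier character of a unique reduced element
$f_\chi$, that is, $u^p-u=f_\chi$ with $v(u)=u+\chi(v)$. Hence there is a
$C$-invariant differential
\[
 \eta\in V\otimes k((x))\,dx \quad\mbox{with}\quad \chi(\eta)=df_\chi
 \mbox{ for all } \chi\in V^*.
\]
The pole order $e_\chi$ of $\chi(\eta)$ is the conductor of $\chi$. We can choose
coordinates $\eta_1,\ldots,\eta_n$ of $\eta$, with pole orders $e_1\leq\cdots\leq e_n$,
so that a nonzero $\F_p$-combination $\sum a_j\eta_j$ has pole order
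$\max\{e_j:a_j\neq0\}$. The numbers $e_j-1$ are the upper jumps of $V$.

We view $q\in V^*\otimes k[[x]]$ as an additive map $v\mapsto q_v$, and write
$q^{p^i}$ for $v\mapsto q_v^{p^i}$. In coordinates,
$\langle q^{p^i},\eta\rangle=\sum_j q_j^{p^i}\eta_j$.

\begin{definition}
For any $\eta\in V\otimes k((x))dx$ let $e_\chi\geq0$ be the pole order of
$\chi(\eta)$, and set
\[
 r(\eta)=\frac{1}{p^n-p^{n-1}}\sum_{\chi\in V^*}e_\chi .
\]
Let $\ell(\eta)$ be the $k$-codimension in $V^*\otimes k[[x]]$ of the submodule
\[
 \NN(\eta)=\{q:\ \langle q^{p^i},\eta\rangle \mbox{ has no pole, for all } i\geq0\}.
\]
A \emph{Moore vector} of $\eta$ is an element $Q\in V^*\otimes k[[x]]$ such that
\[
 \langle Q^{p^i},\eta\rangle\in xk[[x]]dx\ \mbox{ for } 0\leq i\leq n-2,
 \qquad \langle Q^{p^{n-1}},\eta\rangle\in k[[x]]^\times dx .
\]
\end{definition}

The number $r(\eta)$ is the number of branch points that the $V$-cover must have in a
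lift. By residue duality, $\ell(\eta)$ is the dimension of the smallest $k[[x]]$-module
of polar parts which contains $\eta$ and is stable under the Cartier operator.

\begin{proposition}\label{moore}
Assume that $e_\chi>0$ for all $\chi\neq0$. Then $\ell(\eta)\geq r(\eta)$, and equality
holds if and only if $\eta$ has a Moore vector $Q$. Every Moore vector satisfies
\begin{equation}\label{orders}
 e_\chi=\sum_{\chi(v)=1}\ord Q_v .
\end{equation}
If $\eta$ is $C$-invariant and has a Moore vector, then it has one on which $C$ acts by
a character $\psi$, and $\psi^{p^{n-1}}=\theta$.
\end{proposition}
\begin{proof}
For a vector $w$ with $n$ coordinates let $\Delta(w)=\det(w_j^{p^i})_{0\leq i<n}$ be its
Moore determinant. Up to sign, $\Delta(w)^{p-1}$ is the product of all nontrivial
$\F_p$-combinations of the $w_j$. For $w=\eta/dx$ this gives
$\ord\Delta(w)=-p^{n-1}r(\eta)$. Let $q^{(1)},\ldots,q^{(n)}$ be a basis of $\NN(\eta)$.
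The matrix with entries
\[
 \langle (q^{(a)})^{p^{n-1}},w^{p^i}\rangle=\langle (q^{(a)})^{p^{n-1-i}},w\rangle^{p^i},
 \qquad 1\leq a\leq n,\ 0\leq i<n,
\]
is integral, and its determinant has order $p^{n-1}(\ell(\eta)-r(\eta))$. This proves
the inequality.

If equality holds, the matrix is invertible modulo $x$. The conditions
$\langle q^{p^i},w\rangle(0)=0$ for $i\leq n-2$ then define a line in
$\NN(\eta)/x\NN(\eta)$, and every lift of a generator of this line is a Moore vector.
If $\eta$ is invariant, the line is $C$-stable and we can lift it to an eigenvector $Q$,
with character $\psi$. The generator $\langle Q^{p^{n-1}},\eta\rangle$ of $k[[x]]dx$ has
character $\psi^{p^{n-1}}$, which must be $\theta$.

Now take any $Q$ and any $\chi\neq0$. The polynomial
$\prod_{v\in\ker\chi}(T+Q_v)=\sum_{i<n}a_iT^{p^i}$ is additive, with $a_{n-1}=1$.
Evaluating it at each $Q_v$ shows that $\sum a_iQ^{p^i}=\chi\otimes\prod_{\chi(v)=1}Q_v$.
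Therefore
\begin{equation}\label{identity}
 \chi(\eta)\prod_{\chi(v)=1}Q_v=\sum_{i=0}^{n-1}a_i\langle Q^{p^i},\eta\rangle .
\end{equation}
If $Q$ is a Moore vector, the right hand side is a unit times $dx$. This gives
eq.~(\ref{orders}), and summing over $\chi$ gives $\ord\Delta(Q)=r(\eta)$. So the module
spanned by $Q,\ldots,Q^{p^{n-1}}$ has codimension $r(\eta)$. It is stable under
$q\mapsto q^p$, because the monic additive polynomial $\prod_{v\in V}(T+Q_v)$ kills
every $Q_v$. Hence it lies in $\NN(\eta)$, and $\ell(\eta)\leq r(\eta)$.
\end{proof}

\begin{definition}
Let $V_\theta$ be the sum of the irreducible $\F_p[C]$-submodules $U\subset V$ such that
$\theta^{-1}$ occurs in $U\otimes k$. The action satisfies the \emph{tame condition} if
$C=1$, or if $V=V_\theta\oplus V^C$ and $\dim V^C\leq1$.
\end{definition}

For $n=1$ this is the condition of \cite{BWZ}. Related restrictions on $G$ appear in
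\cite{CGH}. Our main result is the following.

\begin{theorem}\label{main}
Let $G=V\rtimes C$ act faithfully on $k[[z]]$, with differential $\eta$.
\begin{enumerate}
\item[(a)] If the action lifts, then $\ell(\eta)=r(\eta)$ and the tame condition holds.
\item[(b)] Assume that $n\geq2$ and that
\begin{equation}\label{gap}
 e_n\geq
 \left\{\begin{array}{ll}
 2p\,e_{n-1} & \mbox{ if } C=1,\\
 2p\,e_{n-1}+p^3 & \mbox{ if } C\neq1.
 \end{array}\right.
\end{equation}
Then the action lifts if and only if $\ell(\eta)=r(\eta)$ and the tame condition holds.
\end{enumerate}
\end{theorem}

The theorem holds for every choice of the parameter $x$ as above. The bound (\ref{gap})
does not depend on $n$, and no gaps are required between the other conductors.
Liftability passes to subgroups and quotients, so part (a) is an obstruction for an
arbitrary finite group, through its elementary abelian subquotients.

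\begin{corollary}\label{explicit}
Let $G=(\Z/p\Z)^n$, $n\geq2$, and assume that $e_n\geq2p\,e_{n-1}$.
\begin{enumerate}
\item[(i)] For $n=2$ the action lifts if and only if $p\mid e_1$.
\item[(ii)] For $n=3$ the action lifts if and only if $p^2\mid e_1$, $p\mid e_2$, and
$d\log(\eta_2/\eta_1)$ vanishes at $x=0$ to order at least $e_1-e_1/p$.
\item[(iii)] For every $n$, there is a liftable action with the same ramification
filtration if and only if Bertin's condition holds, i.e.\ $p^{n-1}$ divides
$\ord_z(v(z)-z)$ for all $v\neq0$.
\end{enumerate}
\end{corollary}

For example, for $p=3$ the $(\Z/3\Z)^3$-action defined by $x^{-8}$, $x^{-11}+cx^{-10}$
and $x^{-73}$ lifts if and only if $c=0$. The next statement shows that this dependence
on coefficients cannot be avoided, and that the factor $2p$ in (\ref{gap}) has the right
order of magnitude.

\begin{corollary}\label{negative}
Let $p$ be odd and let $(\Z/p\Z)^n$ act faithfully on $k[[z]]$. Assume that $n\geq3$, or
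that $n=2$ and $e_2\leq(p-2)e_1$. Then some action with the same ramification filtration
does not lift.
\end{corollary}

We do not solve the Problem outside the range (\ref{gap}). There the converse of
theorem \ref{main}(a) can fail, as we will see in section \ref{sec-GM}.

The proof has two steps. First we move the branch points of a Kummer extension to a
field of characteristic $p$ by tilting. A lift becomes a logarithmic differential which
degenerates to $\eta$, and part (a) follows by reducing a lattice attached to it. Then
we deform a Moore vector. This breaks $\eta$ into pieces of rank at most two, for which
the logarithmic differentials can be written down.

Several ingredients have earlier sources. Power sums of branch points and logarithmic
differentials are standard tools for cyclic Sylow subgroups, see
\cite{BWZ},\cite{OW},\cite{KR},\cite{Hayashi}. Deforming in characteristic $p$ before
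lifting is the method of Pop \cite{Pop}. Splitting a pole by means of a $p$-th power is
what happens on the characteristic $p$ fibres of the Bertin-M\'ezard model
\cite{BM},\cite[sec.~3]{KK}. Eq.~(\ref{identity}) is a local analogue of the Moore
determinant formulas for Pagot's spaces $L_{m+1,n}$ \cite{Pagot},\cite{FM},\cite{MPT}.
The differentials in eq.~(\ref{seed}) are of the kind used in \cite{GM},\cite{Matignon}.

\section{Explicit lifting theory}
\subsection{Reduction of Kummer extensions}
Let $L$ be the completion of an algebraic closure of $\mathrm{Quot}(W(k))$, with
valuation ring $\OO$ and maximal ideal $\mm$. We use the following facts about its tilt
\cite{Fontaine},\cite[sec.~3]{Scholze}. There is a complete valuation ring
$(\OO^\flat,\mm^\flat)$ of rank one, which contains $k$, has residue field $k$, and has
algebraically closed quotient field. There is a surjective multiplicative map
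$\OO^\flat\to\OO$, $a\mapsto a^\sharp$, which preserves absolute values and residue
classes and is the Teichm\"uller map on $k$. Finally, there is a ring homomorphism
\begin{equation}\label{fontaine}
 W(\OO^\flat)\longrightarrow\OO \quad\mbox{with}\quad [a]\longmapsto a^\sharp .
\end{equation}

Fix a primitive $p$-th root of unity $\zeta$, and use it to identify $\mu_p$ with
$\F_p$. Set $\lambda=\zeta-1$ and choose $t\in\mm^\flat$ with $t^\sharp=\lambda^p$. We say
that $F\in L(x)^\times$ \emph{has reduction} $g\in k(x)$ if the Kummer character of $F$
is unramified at the Gauss valuation and induces on $k(x)$ the Artin-Schreier character
of $g$.

\begin{proposition}\label{kummer}
Let $\beta_j\in\mm^\flat$ and $h_j\in\Z$ be finitely many elements with
$p\mid\sum h_j$. Set
\[
 F=\prod_j(1-\beta_j^\sharp x^{-1})^{h_j},\qquad
 \omega=\sum_j h_j\frac{dx}{x-\beta_j}.
\]
Let $g\in x^{-1}k[x^{-1}]$ be reduced. Then $F$ has reduction $g$ if and only if the
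expansion of $\omega/t$ in powers of $x^{-1}$ has coefficients in $\OO^\flat$ and reduces
to $dg$.
\end{proposition}
\begin{proof}
Put $\xi=x^{-1}$ and $S_i=\sum_jh_j\beta_j^i$. For $p\nmid i$ put $\sigma_i=S_i/i$. Let
$\varphi$ be the Frobenius of $W(\OO^\flat)$. By Dwork's lemma, for $a\in W(\OO^\flat)$
the series
\[
 E(a,\xi)=\exp\Big(-\sum_{\nu\geq0}\varphi^\nu(a)\,\xi^{p^\nu}/p^\nu\Big)
\]
has coefficients in $W(\OO^\flat)$. We have $E(a+a',\xi)=E(a,\xi)E(a',\xi)$ and
$E([\sigma],\xi)=\mathrm{AH}([\sigma]\xi)^{-1}$, where
$\mathrm{AH}(T)\in1+T+T^2\Z_p[[T]]$ is the Artin-Hasse exponential. Comparing logarithms
gives
\[
 \prod_j(1-[\beta_j]\xi)^{h_j}
 =\prod_{p\nmid i}E\Big(\frac1i\sum_jh_j[\beta_j^i],\ \xi^i\Big).
\]
The first argument of $E$ is congruent to $[\sigma_i]$ modulo $p$. Applying the map
(\ref{fontaine}) we obtain
\begin{equation}\label{AH}
 F=H^p\prod_{p\nmid i}\mathrm{AH}(\sigma_i^\sharp\xi^i)^{-1},
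 \qquad H\in1+\xi\OO[[\xi]].
\end{equation}
Choose $0\neq\varpi\in\mm^\flat$ dividing all the $\beta_j$. We can do the computation
for the $\beta_j/\varpi$ and then replace $\xi$ by $\varpi^\sharp\xi$. So we may assume
that $H\in1+\varpi^\sharp\xi\,\OO[[\varpi^\sharp\xi]]$. Then eq.~(\ref{AH}) is an identity
between units in the completion of $L(x)$ at the Gauss valuation.

Suppose that $\max|\sigma_i|>|t|$, and choose $\gamma\in\mm$ with
$|\gamma|=\max|\sigma_i|$. Then $F/H^p=1+\gamma F_1$, where $F_1$ reduces to the nonzero
reduced polynomial $-\sum\overline{\sigma_i^\sharp/\gamma}\,\xi^i$. The substitution
$y=H(1+\gamma^{1/p}u)$ turns $y^p=F$ into an equation with reduction $u^p=\bar F_1$.
The residue extension is inseparable, and both conditions of the proposition fail.

Suppose that all $|\sigma_i|\leq|t|$. Since $p\lambda^{1-p}\equiv-1$ modulo $\mm$, the
substitution $y=H(1+\lambda u)$ gives the reduction
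\[
 u^p-u=g_0,\qquad g_0=-\sum_{p\nmid i}\overline{\sigma_i/t}\;\xi^i,
\]
and $y\mapsto\zeta y$ reduces to $u\mapsto u+1$. On the other hand
$\omega=-\sum_{i\geq1}S_i\xi^{i-1}d\xi$, and $S_{pi}=S_i^p\in t\mm^\flat$. So $\omega/t$
reduces to $dg_0$. A reduced element is determined by its Artin-Schreier character, and
also by its differential. Thus both conditions are equivalent to $g=g_0$.
\end{proof}

\subsection{The logarithmic model}
In the next definition $\eta\in V\otimes k((x))dx$ is any $C$-invariant differential,
and some $e_\chi$ may vanish. If the polar part of $\eta$ takes values in a subspace of
$V$, then $r(\eta)$ may be computed with this subspace in place of $V$.

\begin{definition}
Let $R$ be a complete valuation ring of rank one which dominates $k[[t]]$ and has residue
field $k$. A \emph{logarithmic model} of $\eta$ over $R$ is a $C$-invariant differential
\begin{equation}\label{model}
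 \omega=\sum_{j=1}^{r}v_j\otimes\frac{dx}{x-\beta_j},
 \qquad v_j\in V,\ \beta_j\in\mm_R,\ r=r(\eta),
\end{equation}
such that the expansion of $\omega/t$ in powers of $x^{-1}$ has coefficients in
$V\otimes R$ and reduces to the polar part of $\eta$. In particular $r(\eta)$ has to be
an integer.
\end{definition}

Write $\omega/t=A\,dx/D$, where $D=\prod(x-\beta_j)$ and $\deg A<r$. The condition says
that $A\in V\otimes R[x]$ and that $\bar A\,dx/x^r$ is the polar part of $\eta$.

This can be expressed by a closed condition. The data $(v_j,\beta_j,t)$, with arbitrary
$\beta_j$, with $t\neq0$, and with $\omega$ invariant, form a $k$-scheme of finite type
and of dimension at most $r+1$. It maps to the affine space of triples $(D,A,t)$. Let
$\mathcal U_r$ be the Zariski closure of the image. For $r=r(\eta)$ we have $e_\chi\leq r$,
since at least $p^n-p^{n-1}$ characters have the largest pole order. So the polar part of
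$\eta$ can be written as $A_\eta\,dx/x^r$ with a polynomial $A_\eta$.

\begin{lemma}\label{closure}
Let $r=r(\eta)$ be an integer. The following are equivalent:
\begin{enumerate}
\item[(i)] $\eta$ has a logarithmic model over some $R$;
\item[(ii)] the point $(x^r,A_\eta,0)$ lies on $\mathcal U_r$;
\item[(iii)] $\eta$ has a logarithmic model over a discrete valuation ring finite over
$k[[t]]$.
\end{enumerate}
These conditions do not depend on the choice of a parameter with $c(x)=\theta(c)x$.
\end{lemma}
\begin{proof}
A model gives an $R$-point of $\mathcal U_r$, so (i) implies (ii). A point in the closure
of the image of a morphism is a limit along a curve in the source. On such a curve $t$ is
a nonzero function which tends to $0$, and the $\beta_j$ tend to $0$ because $D$ tends
to $x^r$. So (ii) implies (iii), and (iii) implies (i).

Take a model as in (iii) and let $y$ be another parameter. By Weierstrass preparation
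and division, $A\,dx/D$ is the sum of an element of $V\otimes R[[y]]dy$ and of
$A_1dy/D_1$, with $D_1$ distinguished of degree $r$ and $\deg A_1<r$. The invariant
differential $tA_1dy/D_1$ has the same simple poles and residues as $\omega$, and it is a
model with respect to $y$.
\end{proof}

\begin{proposition}\label{criterion}
An action of $G=V\rtimes C$ on $k[[z]]$ lifts if and only if its differential $\eta$ has
a logarithmic model.
\end{proposition}
\begin{proof}
The equations $u^p-u=f_\chi$ define a $V$-cover $Y\to\PP^1_k$ branched only at $x=0$.
The cover $Y\to\PP^1_k/C$ is Galois with group $G$. Its completion above $x=0$ is the
given action, and all other stabilizers are tame. By lemma \ref{local-global} the local
action lifts if and only if the action on $Y$ does. The conductor-discriminant formula
gives
\begin{equation}\label{genus}
 2g_Y-2=-2p^n+(p^n-p^{n-1})\,r(\eta).
\end{equation}
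A connected $V$-cover of $\PP^1_L$ satisfies the same formula, with $r(\eta)$ replaced
by its number of branch points.

Let $\mathcal Y$ be a lift of $Y$. The quotient $\mathcal Y/V$ is a smooth lift of
$\PP^1_k$. Since $p\nmid m$, we can lift $x$ to a coordinate on which $C$ acts by the
Teichm\"uller lift of $\theta$. By eq.~(\ref{genus}) the generic fibre has $r(\eta)$
branch points $b_j$, and they lie in $\mm$. Its Kummer class is
\begin{equation}\label{class}
 \sum_jv_j\otimes(1-b_jx^{-1})\in V\otimes L(x)^\times,\qquad \sum_jv_j=0,
\end{equation}
and the divisor $\sum v_j\otimes[b_j]$ is $C$-invariant. Choose $\beta_j\in\mm^\flat$
with $\beta_j^\sharp=b_j$, first for one point in each $C$-orbit and then equivariantly.
By proposition \ref{kummer}, applied to every $\chi$, the differential (\ref{model}) is a
logarithmic model of $\eta$.

Conversely, suppose that $\eta$ has a model. By lemma \ref{closure}(iii) it has one over
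$\OO^\flat$. The coefficient $\sum v_j$ of $dx/x$ is divisible by $t$, so it is zero.
Define the class (\ref{class}) with $b_j=\beta_j^\sharp$. It is $C$-invariant, and by
proposition \ref{kummer} its image under $\chi$ has reduction $f_\chi$. Multiplying by a
unit congruent to $1$ modulo $\lambda^p\mm$ does not change a reduction. So we may move
the $b_j$ slightly and equivariantly, and assume that they are algebraic over $W(k)$.

Over a sufficiently large finite extension $R_0$ of $W(k)$ we now have a Galois cover of
the generic fibre of $\PP^1_{R_0}/C$. It is unramified at the Gauss valuation, with
residue field $k(Y)$, so its group is identified with $G$. Let $\mathcal Y$ be the
normalization of $\PP^1_{R_0}$ in this cover. Its special fibre is irreducible and
generically reduced. It is therefore reduced, because $\mathcal Y$ is normal, and its
normalization is $Y$. The $V$-cover has at most $r(\eta)$ branch points in characteristic
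zero. By eq.~(\ref{genus}) the arithmetic genus of the special fibre is at most $g_Y$.
Hence the special fibre is $Y$, and $\mathcal Y$ is a lift.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Let $\omega=tA\,dx/D$ be a model of $\eta$ over a discrete valuation ring $R$. Let
$\NN_R$ be the kernel of
\[
 V^*\otimes R[[x]]\longrightarrow R^r,\qquad q\longmapsto\big(q_{v_j}(\beta_j)\big)_j .
\]
The image is free of rank at most $r$, so the reduction of $\NN_R$ has codimension at
most $r$ in $V^*\otimes k[[x]]$. If $q\in\NN_R$, then $\langle q^{p^i},\omega\rangle$ has
no pole. By Weierstrass division, $D$ divides $\langle q^{p^i},A\rangle$ in $R[[x]]$.
Thus the reduction of $q$ lies in $\NN(\eta)$. This gives $\ell(\eta)\leq r(\eta)$, and
proposition \ref{moore} gives equality.

For $\chi\neq0$ write $\chi(\omega)/t=A_\chi dx/D_\chi$, where
$D_\chi=\prod_{\chi(v_j)\neq0}(x-\beta_j)$ and $A_\chi\in R[x]$. Reducing, we find
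$e_\chi=\deg D_\chi-\ord\bar A_\chi$. But
\[
 \sum_\chi\deg D_\chi\leq(p^n-p^{n-1})r=\sum_\chi e_\chi ,
\]
so every $A_\chi(0)$ is a unit. Let $v_0\in V^C$ be the residue of $\omega$ at $x=0$,
possibly zero, and put $\bar V=V/\F_pv_0$. The image of $\omega$ in $\bar V$ has no pole
at $x=0$. Write its value there as $u\,dx$, with $u\in\bar V\otimes\mathrm{Quot}(R)$.
Then $C$ acts on $u$ by $\theta^{-1}$, and no nonzero $\chi\in\bar V^*$ kills $u$. Hence
$\bar V=\bar V_\theta$, which gives the tame condition.
\end{proof}

\section{On the equal characteristic fibres}
Let $k'$ be an algebraic closure of $k((s))$. By a \emph{point} we mean an element
$b\in k'$ of positive valuation, zero included. A nonzero series in $k[[x]]$ does not
vanish at any point $b\neq0$.

Consider a $C$-invariant differential $\tilde\eta=\tilde A\,dx/B$, where
$\tilde A\in V\otimes k[[s,x]]$, $B\in k[[s,x]]$ and $B(0,x)\neq0$. Its \emph{piece} at
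$b$ is its expansion $\tilde\eta_b\in V\otimes k'((x-b))dx$. We regard the piece as a
differential over $k'$, with group $C$ if $b=0$ and with trivial group otherwise.

\begin{proposition}\label{deform}
Suppose that $\tilde\eta$ reduces to $\eta$ at $s=0$, and that each $\chi(\tilde\eta)$
has at most $e_\chi$ poles, counted with multiplicity. If the piece at every pole has a
logarithmic model, then so has $\eta$.
\end{proposition}
\begin{proof}
Write $\chi(\tilde\eta)$ in lowest terms and reduce it. This shows that it has at least
$e_\chi$ poles. So it has exactly $e_\chi$, and $\sum_br(\tilde\eta_b)=r(\eta)=:r$.

Choose models, over one finite extension of $k'[[t]]$, for one pole in each $C$-orbit.
Transport them by $C$ and add them. The sum is invariant and has $r$ terms. Its reduction
is a $k'$-point $(D_1,A_1,0)$ of $\mathcal U_r$, where
$D_1=\prod_b(x-b)^{r(\tilde\eta_b)}$ and $A_1dx/D_1$ is the sum of the polar parts of
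$\tilde\eta$. By Weierstrass division of $\tilde A$ by $B$, the expansion of this sum in
powers of $x^{-1}$ has coefficients in $V\otimes k[[s]]$ and reduces to the polar part of
$\eta$. So $(D_1,A_1,0)$ is integral over $k[[s]]$ and reduces to $(x^r,A_\eta,0)$. Since
$\mathcal U_r$ is closed, lemma \ref{closure} applies.
\end{proof}

\subsection{Models in rank one and two}
The next two statements hold over every algebraically closed field of characteristic $p$.
We will also use them over $k'$.

\begin{lemma}\label{rank1}
Let $\tau\in V^C$ and let $\eta_0$ be exact and $C$-invariant. Then $\tau\otimes\eta_0$
has a logarithmic model.
\end{lemma}
\begin{proof}
We may assume that $\tau\neq0$ and that $\eta_0$ has a pole, of order $d$. The polar part
of $\eta_0$ is $dg$, with $g$ reduced, invariant, and of pole order $d-1$. The function
$1+tg$ has one pole and $d-1$ zeros, all reducing to $0$. Hence
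$\tau\otimes d\log(1+tg)$ is a model.
\end{proof}

\begin{proposition}\label{rank2}
Assume that $m\mid p-1$. Let $0\neq\tau\in V$ be a vector on which $C$ acts by
$\theta^{-1}$, and let $v\in V^C$ be either zero or independent of $\tau$. Let
$\eta=v\otimes\eta_1+\tau\otimes\eta_2$ be $C$-invariant, where $\eta_1$ and $\eta_2$ are
exact, with poles of order $p$ and $d$ respectively. Assume that $d\geq p^2(p-1)$, or
that $C=1$ and $d=2p(p-1)$. Then $\eta$ has a logarithmic model.
\end{proposition}
\begin{proof}
If $v=0$, put $d_0=0$. If $v\neq0$, put $d_0=p(p-1)$. In this case
$\eta_1=d(x^{1-p}h)$ for an invariant unit $h$, and after replacing $x$ by
$xh^{1/(1-p)}$ we have $\eta_1=dx/x^p$.

Write $\eta_2=g\,dx/x^d$. By invariance $m\mid d$ and the unit $g$ is invariant. There
are multiples $M\geq p-1$ and $j\geq0$ of $m$ such that
\[
 d=d_0+(p-1)M+pj .
\]
Indeed, if $d\geq p^2(p-1)$ we take $M=(p-1)M_1$, with $1\leq M_1\leq p$ and
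$M_1\equiv d$ modulo $p$. In the other case we take $M=p$. Put $J=s+x^j$ if $j>0$ and
$J=1$ if $j=0$, and define
\[
 \tilde\eta_2=\Big(\frac{g}{(s+x^Mg)J}\Big)^p\,\frac{s+x^Mg}{x^{d_0}}\,dx,
 \qquad \tilde\eta=v\otimes\eta_1+\tau\otimes\tilde\eta_2 .
\]
The differential $\tilde\eta_2$ reduces to $\eta_2$ and has $d$ poles. It is exact,
because $dx/x^{d_0}$ is exact and $x^{M-d_0}g\,dx$ is a $p$-th power times $\eta_2$. So
$\tilde\eta$ is invariant and satisfies the bound on poles in proposition \ref{deform}.
Its pieces at points $b\neq0$ have models by lemma \ref{rank1}. If $v=0$ there is no pole
at $0$, and the proof is complete.

Let $v\neq0$. At the point $0$ we have
\[
 \tilde\eta_2=a\,\big(1+O(x^{p-1})\big)\frac{dx}{x^{d_0}}=a\,d(x^{1-d_0}h_1),
\]
where $a\in k'\setminus k$ and $h_1\in1+x^{p-1}k'[[x]]$ is invariant. Use the parameter
$y=xh_1^{1/(1-d_0)}$. Since $x^{1-p}-y^{1-p}$ has no pole, the polar part of the piece at
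$0$ is
\begin{equation}\label{normal}
 v\otimes\frac{dy}{y^p}+\tau\otimes\frac{a\,dy}{y^{p(p-1)}} .
\end{equation}
For this differential $r=p(p-1)+1$. When $p=2$ we use here that $a\neq1$.

In a finite extension of $k'[[t]]$ choose $\rho$ and $\mu$ with
\[
 \rho^{p-1}=-t,\qquad \mu\,(\rho^{p-1}-\mu)^{p-2}=-a\rho .
\]
Both are nonzero and lie in the maximal ideal. Put $P(y)=y^p-\mu y$ and $\sigma=P(\rho)$,
so that $\mu\sigma^{p-2}=at$. Partial fractions give
\begin{equation}\label{seed}
\begin{aligned}
 \omega_1&=\sum_{i\in\F_p}\frac{dy}{y-i\rho}=\frac{t\,dy}{y^p+ty},\\
 \omega_2&=\sum_{i\in\F_p^\times}\ \sum_{P(\kappa)=0}\frac{i\,dy}{y-i\rho-\kappa}
 =\sum_{i\in\F_p^\times}\frac{i\,dP}{P-i\sigma}
 =\frac{at\,dy}{P^{p-1}-\sigma^{p-1}} .
\end{aligned}
\end{equation}
Every nonzero pole of $\omega_1$ is a pole of $\omega_2$. So
$v\otimes\omega_1+\tau\otimes\omega_2$ is a sum of $p(p-1)+1$ terms as in
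eq.~(\ref{model}). It is invariant, since $\theta$ takes values in $\F_p^\times$, and it
is a model of (\ref{normal}). Proposition \ref{deform} now applies.
\end{proof}

\subsection{Deformation of a Moore vector}
From now on $\eta$ is the differential of an action which satisfies (\ref{gap}). The
common kernel of the characters of conductor less than $e_n$ is a $C$-stable line
$\F_p\tau$. Choose a $C$-stable complement $V'$ and write
\[
 \eta=\eta'+\tau\otimes\eta_\tau,\qquad \eta'\in V'\otimes k((x))dx .
\]
The pole order of $\eta'$ is $e_{n-1}$ and that of $\eta_\tau$ is $e_n$.

\begin{lemma}\label{shift}
If $\hat Q$ is a Moore vector of $\eta$ and $Q$ is its restriction to $V'$, then $Q^p$ is
a Moore vector of $\eta'$. Conversely, if $\eta'$ has a Moore vector of the form $Q^p$,
then $\eta$ has a Moore vector.
\end{lemma}
\begin{proof}
For any extension $\hat Q$ of $Q$ we have
$\langle\hat Q^{p^i},\eta\rangle=\langle Q^{p^i},\eta'\rangle+\hat Q_\tau^{p^i}\eta_\tau$.
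If $\langle\hat Q,\eta\rangle$ has no pole, then
$\ord\hat Q_\tau\geq e_n-e_{n-1}>e_n/p$. So for $i\geq1$ the last term vanishes at $x=0$.
This proves the first statement. For the converse take
$\hat Q_\tau=-\langle Q,\eta'\rangle/\eta_\tau$.
\end{proof}

Assume now that $\ell(\eta)=r(\eta)$ and that the tame condition holds. By proposition
\ref{moore} and lemma \ref{shift} there is $Q\in V'^*\otimes k[[x]]$ such that $Q^p$ is a
Moore vector of $\eta'$, and $C$ acts on $Q$ by a character $\psi$ of the form
$\theta^{p^i}$. Put $V_0=V'\cap V^C$ if $C\neq1$, and $V_0=0$ if $C=1$.

\begin{lemma}\label{generic}
There is a $\psi$-eigenvector $q\in V'^*\otimes k[x]$ such that $\tilde Q=Q+sq$ has the
following properties. For $0\neq v\in V'$ the zeros of $\tilde Q_v$ are simple, and
$\tilde Q_v$ vanishes at the point $0$ if and only if $v\in V_0$. For independent
$v,v'$ the series $\tilde Q_v$ and $\tilde Q_{v'}$ have no common zero.
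\end{lemma}
\begin{proof}
Let $\mathcal E$ be the $\psi$-eigenspace of $V'^*\otimes k[x]$. It is a $k[x^m]$-module.
It spans $V'^*\otimes k((x))$ over $k((x))$, because $\theta$ is faithful. We impose the
following conditions on $q\in\mathcal E$:
\begin{enumerate}
\item $q_v(0)\neq0$ for $v\in V'\setminus V_0$;
\item $q_v'(0)\neq0$ for $0\neq v\in V_0$;
\item $q_v\,dQ_v\neq Q_v\,dq_v$ for $v\neq0$;
\item $Q_vq_{v'}\neq Q_{v'}q_v$ for independent $v,v'$.
\end{enumerate}
Each condition excludes a linear subspace of $\mathcal E$. Since $k$ is infinite, it is
enough to check that these subspaces are proper.

For (1) this is clear if $C=1$. If $C\neq1$, a vector $v\notin V_0$ has a nonzero
component in $V'_\theta$, by the tame condition. The map $q\mapsto q^p$ permutes the
eigenspaces of $(V'_\theta)^*\otimes k$ transitively, so the $\psi$-eigenspace cannot
kill this component.

In (2) we have $V_0\neq0$, so the tame condition forces $\tau\in V_\theta$. Then $\theta$
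takes values in $\F_p^\times$ and $\psi=\theta$. Hence $q_v$ runs through $xk[x^m]$, and
also $Q_v\in xk[[x^m]]$.

For (3) and (4) recall that $Q_v\neq0$, by eq.~(\ref{orders}). If $q_v\neq0$, then one of
$q$ and $x^mq$ satisfies (3), because $p\nmid m$. Condition (4) can be met because
$\mathcal E$ spans $V'^*\otimes k((x))$.

Conditions (1) and (2) give the required behaviour at the point $0$. A multiple zero
$b\neq0$ of $\tilde Q_v$ would be a zero of $q_vQ_v'-Q_vq_v'\in k[[x]]$. A common zero
$b\neq0$ of $\tilde Q_v$ and $\tilde Q_{v'}$ would be a zero of $Q_vq_{v'}-Q_{v'}q_v$.
These are excluded by (3) and (4).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(b)]
By part (a) and proposition \ref{criterion}, it remains to construct a logarithmic model
under the assumptions made above. Take $\tilde Q$ as in lemma \ref{generic}, and define
the $V'$-valued differential $\tilde\eta'$ by the linear system
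\begin{equation}\label{system}
 \langle\tilde Q^{p^i},\tilde\eta'\rangle=\langle Q^{p^i},\eta'\rangle,
 \qquad 1\leq i\leq n-1 .
\end{equation}
Its determinant $\Delta(\tilde Q)^p$ is nonzero modulo $s$. By uniqueness of the
solution, $\tilde\eta'$ is invariant and reduces to $\eta'$. The coefficients of the
system are $p$-th powers and its right hand sides are exact, so $\tilde\eta'$ is exact.
Eq.~(\ref{identity}), applied to $\tilde Q^p$ and $0\neq\chi\in V'^*$, gives
\begin{equation}\label{poles}
 \chi(\tilde\eta')=\frac{U_\chi\,dx}{\prod_{\chi(v)=1}\tilde Q_v^{\,p}},
 \qquad U_\chi\in k[[s,x]]^\times .
\end{equation}
By eq.~(\ref{orders}) this differential has $e_\chi$ poles. If $b$ is a zero of
$\tilde Q_v$, then by eq.~(\ref{poles}) the polar part of $\tilde\eta'$ at $b$ is $v$
times an exact differential with a pole of order $p$.

Let $T\in k[[s]][x]$ be the monic polynomial whose roots are the nonzero zeros of
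$\Delta(\tilde Q)$, and let $N$ be its degree. These roots are simple and form free
$C$-orbits, so $x^N/T$ is invariant. We have
\[
 pN\leq\ord\Delta(Q^p)=r(\eta')<\frac{p}{p-1}\,e_{n-1}.
\]
By (\ref{gap}) the number $d=e_n-2p(p-1)N$ is positive, and $d>p^3$ if $C\neq1$. Set
\[
 \tilde\eta=\tilde\eta'+\tau\otimes\Big(\frac{x^N}{T}\Big)^{2p(p-1)}\eta_\tau .
\]
This differential is exact and invariant, and it reduces to $\eta$. Its $\tau$-component
has a pole of order $2p(p-1)$ at each root of $T$, a pole of order $d$ at $0$, and no
other pole. The poles of $\tilde\eta'$ lie among these points and have smaller order.
Hence $\chi(\tilde\eta)$ has $e_\chi$ poles for every $\chi\in V^*$.

By proposition \ref{deform} it is enough to find models of the pieces. At a root of $T$
the group is trivial, and proposition \ref{rank2} applies with pole order $2p(p-1)$. At
the point $0$ there are two cases. If $C$ fixes $\tau$, which includes the case $C=1$,
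then $V_0=0$. So $\tilde\eta'$ has no pole at $0$, and lemma \ref{rank1} applies.
Otherwise $\tau\in V_\theta$ and $m\mid p-1$. Then proposition \ref{rank2} applies, with
$v$ a generator of $V_0$ (possibly zero) and $d>p^3$.
\end{proof}

\subsection{On a theorem of Green and Matignon}\label{sec-GM}
Let $C=1$. For $n=2$ we have $r(\eta)=e_2+e_1/p$, so $\ell(\eta)=r(\eta)$ implies
$p\mid e_1$. This is the necessary condition of \cite{GM}. Conversely, let $p\mid e_1$,
and put $Q_1=x^{e_1/p}$ and $Q_2=-Q_1\eta_1/\eta_2$. Then $\langle Q,\eta\rangle=0$ and
\[
 \langle Q^p,\eta\rangle=Q_1^p\eta_1\big(1-(\eta_1/\eta_2)^{p-1}\big).
\]
By our choice of coordinates, the value of $\eta_1/\eta_2$ at $0$ is not in
$\F_p^\times$. So $Q$ is a Moore vector. Thus in rank two our obstruction is exactly the
congruence of Green and Matignon. This proves corollary \ref{explicit}(i). Together with
corollary \ref{negative}, it also shows that theorem \ref{main}(b) needs some hypothesis
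on the conductors.

\begin{proof}[Proof of corollary \ref{explicit}(ii) and (iii)]
We take $\eta'=(\eta_1,\ldots,\eta_{n-1})$. By theorem \ref{main}, proposition
\ref{moore} and lemma \ref{shift}, the action lifts if and only if $\eta'$ has a Moore
vector of the form $Q^p$.

(ii) Put $\delta=e_1-e_1/p$. Let $Q^p$ be a Moore vector of $(\eta_1,\eta_2)$. Then
$p\ord\Delta(Q)=e_2+e_1/p$, and eq.~(\ref{orders}) gives
$e_2=p(\ord\Delta(Q)-\ord Q_1)$. Hence $p\mid e_2$ and $\ord Q_1=e_1/p^2$. So
$Q_1^p\eta_1$ has a pole of order $\delta$, while $Q_1^p\eta_1+Q_2^p\eta_2$ vanishes at
$0$. With $u=-Q_1/Q_2$ this reads
\begin{equation}\label{ratio}
 \eta_2/\eta_1=u^p\big(1+O(x^{\delta+1})\big),
\end{equation}
and the stated conditions follow.

Conversely, these conditions give eq.~(\ref{ratio}) for some $u$ with $\ord u\leq0$.
Put $Q_1=x^{e_1/p^2}$ and $Q_2=-Q_1/u$. Then $\langle Q^p,\eta'\rangle$ vanishes at $0$,
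and
\[
 \langle Q^{p^2},\eta'\rangle=Q_1^{p^2}\eta_1\big(1-(\eta_1/\eta_2)^{p-1}+O(x)\big)
\]
is a unit times $dx$.

(iii) Bertin's condition is necessary, because in a lift $V/\F_pv$ permutes the fixed
points of $v$ freely \cite{Bertin}. Assume that it holds, and put
$N_v=p^{1-n}\ord_z(v(z)-z)$ for $v\neq0$. The formula for the Artin conductor
\cite[chap.~VI]{Serre} gives $e_\chi=\sum_{\chi(v)=1}N_v$. Since $\F_p\tau$ is the last
ramification group, $N_{v+\tau}=N_v$ for $v\notin\F_p\tau$.

Take a basis $(v_j)$ of $V'$ adapted to the ramification filtration, and
$\F_p$-independent constants $c_j\in k$. Define $Q$ by $Q_{v_j}=c_jx^{N_{v_j}}$, so that
$\ord Q_v=N_v$ for $0\neq v\in V'$. Define the $V'$-valued differential $\eta''$ by
\[
 \langle Q^{p^i},\eta''\rangle=0\ \mbox{ for } 1\leq i\leq n-2,\qquad
 \langle Q^{p^{n-1}},\eta''\rangle=dx .
\]
Its coordinates are $p$-th powers times $dx$, so it is exact. By eq.~(\ref{identity}),
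$\chi(\eta'')$ and $\chi(\eta')$ have the same pole order for every $\chi$. Since $Q$
vanishes at $0$, the vector $Q^p$ is also a Moore vector of the polar part of $\eta''$.
Replacing $\eta'$ by this polar part, we obtain the differential of a liftable action
with the same conductors.
\end{proof}

\begin{proof}[Proof of corollary \ref{negative}]
Let $n\geq3$. It is enough to change $\eta_1$ so that the quotient defined by
$\eta_1,\eta_2,\eta_3$ does not lift, so we take $n=3$. By the rank two case we may
assume that $p$ divides $e_1$ and $e_2$. Put $w=\eta/dx$ and $w'=dw/dx$. For
$q\in\NN(\eta)$, the pairings of $q^p$ with $w$, $w'$ and $w^p$ have no pole. Hence a
liftable action satisfies
\begin{equation}\label{wronskian}
 \ord\det(w,w',w^p)\geq-p\,\ell(\eta)=-p\,r(\eta)=-e_1/p-e_2-pe_3 .
\end{equation}
The series $\Phi=w_2w_3^p-w_3w_2^p$ has order $-e_2-pe_3$, and
\[
 \det(w,w',w^p)=w_1\Phi'-w_1'\Phi+w_1^p(w_2w_3'-w_3w_2').
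\]
Since $p$ is odd, $x^{1-e_1}dx$ is exact. So replacing $w_1$ by $w_1+cx^{1-e_1}$, with
$c\in k$, gives an action with the same filtration. The determinant becomes a polynomial
in $c$ whose linear term is $cx^{-e_1}(x\Phi'-\Phi)$. As $p\mid\ord\Phi$, this term has
order $-e_1-e_2-pe_3$. Therefore (\ref{wronskian}) fails for all but finitely many $c$.

Let $n=2$. We may assume that $p\mid e_1$, and we put $r=e_2+e_1/p$. No component of
$\mathcal U_r$ lies in $t=0$, so the fibre at $t=0$ has dimension at most $r$. It is
stable under translations of $x$, so its part with $D=x^r$ has dimension at most $r-1$.
On the other hand, the differentials with the given filtration form a family of dimension
\[
 e_1-\frac{e_1}{p}+e_2-\Big\lceil\frac{e_2}{p}\Big\rceil
 \ \geq\ e_1-\frac{e_1}{p}+e_2-\frac{(p-2)e_1}{p}=r .
\]
By lemma \ref{closure} and proposition \ref{criterion}, the general one does not lift.
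\end{proof}

\end{document}
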